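\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\sF}{\mathcal F}
\newcommand{\sH}{\mathcal H}
\newcommand{\sM}{\mathcal M}
\newcommand{\Ku}{\mathsf{Ku}}
\newcommand{\sR}{\mathsf R}
\newcommand{\LL}{\mathbb L}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Moduli spaces on a Veronese double cone]{Moduli spaces on the Kuznetsov component\\ of an arbitrary Veronese double cone}
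\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a general Veronese double cone $Y$, Petkovi\'c and Rota found two irreducible components in each of three moduli spaces attached to lines: the Hilbert scheme, the space of stable pairs, and a moduli space of stable objects in the Kuznetsov component. We determine the three spaces as schemes, for every smooth $Y$. Each is reduced, and is obtained by gluing an integral surface to a smooth variety along a curve. We then pass to arbitrary numerical classes, and prove that every moduli space of stable objects in the Kuznetsov component is reducible and has a component of excess dimension. For a primitive class other than the six smallest ones, there are at least three components.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Veronese double cone} is a smooth complex Fano threefold $Y$ with $\Pic Y=\Z H$, $-K_Y=2H$ and $H^3=1$. It has an equation
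\[ w^2=f\coloneqq z^3+a_4(x_0,x_1,x_2)\,z+a_6(x_0,x_1,x_2) \]
in $\PP(1,1,1,2,3)$. The Kuznetsov component $\Ku(Y)=\langle\sO_Y,\sO_Y(1)\rangle^\perp$ carries the stability condition $\sigma$ of \cite{BLMS}, and its numerical Grothendieck group has the basis
\[ \kappa_1=1-H^2,\qquad \kappa_2=H-\tfrac12H^2-\tfrac56H^3 . \]
For $v=a\kappa_1+b\kappa_2$ put $N(v)\coloneqq-\chi(v,v)=a^2+ab+b^2$. The moduli space $M_\sigma(v)$ of stable objects of class $v$ has expected dimension $N(v)+1$.

Petkovi\'c and Rota \cite[Theorems 1.1--1.3]{PR} study three spaces of class $\kappa_1$: the Hilbert scheme $\Hilb(Y,t+1)\simeq M_G(\kappa_1)$, the space $P(\kappa_1)$ of stable pairs, and $M_\sigma(\kappa_1)$. For \emph{general} $Y$ they show that each has two irreducible components, one of which is the smooth Fano surface of \cite{Tih}. Here we treat every $Y$ and every class $v$.

\smallskip
We begin with the Fano surface, which we define as the space $F$ of stable maps of genus $0$ and degree $1$ to $Y$. Let $C_0\subset Y$ be the curve $\{w=\partial f/\partial z=0\}$, with this scheme structure.

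\begin{thm}[= (\ref{thm:F}) + (\ref{prop:sing})]\label{intro:F}
For every $Y$, the scheme $F$ is an integral local complete intersection surface. It contains $C_0$ as a Cartier divisor, whose complement parametrizes lines. It is normal if and only if $a_4\neq0$ and no hyperplane section of $Y$ is a cone.
\end{thm}

So the smoothness statement of \cite{PR} fails for special $Y$, and it can fail along a curve. The rest of their description survives, and it can be made scheme-theoretic. We write $X=X_1\cup_{C}X_2$ if $X_1,X_2\subset X$ are closed subschemes whose ideals have zero intersection and $X_1\cap X_2=C$ as schemes. Equivalently, $\sO_X=\sO_{X_1}\times_{\sO_C}\sO_{X_2}$. Let $\widetilde Y\subset\PP^2\times Y$ be the blow-up of the base point of $|H|$, and let $M_2$ be the blow-up of $\PP^2\times Y$ along $\widetilde Y$.

\begin{thm}[= (\ref{thm:pairs}) + (\ref{thm:hilb}) + (\ref{thm:min})]\label{intro:three}
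For every $Y$,
\[ \Hilb(Y,t+1)\simeq M_2\cup_{C_0}F,\qquad P(\kappa_1)\simeq\widetilde Y\cup_{C_0}F,\qquad M_\sigma(v)\simeq Y\cup_{C_0}F \]
for each of the six classes with $N(v)=1$. In particular, these are reduced projective schemes with exactly two irreducible components, and the larger component is smooth everywhere.
\end{thm}

The component $Y$ has dimension larger than expected. Our last result says that such a component is present in every class.

\begin{thm}[= (\ref{thm:prim}) + (\ref{thm:nonprim})]\label{intro:all}
For every $Y$ and every $v\neq0$, the space $M_\sigma(v)$ is reducible and is not of pure dimension. More precisely, suppose $N\coloneqq N(v)>1$.
\begin{enumerate}
\item $M_\sigma(v)$ has a generically smooth component of dimension $N+1$, and a component of dimension at least $N+3$.
\item If $v$ is primitive, $M_\sigma(v)$ has three distinct generically smooth components, of dimensions $N+3$, $N+1$ and $N+1$.
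\end{enumerate}
\end{thm}

The first two components in (2) are birational to relative moduli spaces of stable bundles on the hyperplane sections of $Y$. They are the analogues of $Y$ and $F$. The third has no counterpart for $N=1$. We do not determine whether there are further components when $N>1$.

\subsection*{Related works and remarks}
The description of $M_\sigma(\kappa_2)$ for general $Y$ is due to Altavilla, Petkovi\'c and Rota \cite{APR}. The objects $E_p$ of Section \ref{sec:min} come from that paper, as does the use of roots of hyperplane sections. Our classification of stable objects of class $\kappa_2$ is a variant of theirs, included because we need it without generality assumptions. Spaces of rational curves on a general $Y$ are studied in \cite{ST}. Theorem \ref{intro:three} is analogous to results on twisted cubics \cite{PS,FT}, and blow-ups such as $M_2$ appear in \cite{CN}.

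For arbitrary classes, Li, Lin, Pertusi and Zhao \cite{LLPZ} prove that the moduli spaces of semistable objects in $\Ku(Y)$ are non-empty. They also prove that on a cubic threefold these spaces are all irreducible, so Theorem \ref{intro:all} shows that degree $1$ behaves in the opposite way. We borrow from them the construction of stable objects by induction on Farey decompositions. Pushing stable objects forward from a hyperplane section is an idea used for fourfolds in \cite{FGLZ,LLPZ}.

\subsection*{Structure of the paper}
Section \ref{sec:prelim} fixes notation. Section \ref{sec:lines} concerns the Fano surface, and Section \ref{sec:pairs} the space of stable pairs and the Hilbert scheme. Moduli spaces of objects of $\Ku(Y)$ are studied in Section \ref{sec:min} for $N=1$, and in Section \ref{sec:all} for $N>1$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Veronese double cones}
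The space $V=H^0(\sO_Y(1))$ has basis $x_0,x_1,x_2$, and these sections cut out a reduced point $y_0$. Let $D\subset\widetilde Y$ be the exceptional divisor over $y_0$. The fibers of $\widetilde Y\to\PP^2$ are integral Weierstrass curves $C_x$, each cut out in $Y$ by two linear forms. Their singular points form the curve $C_0$, which misses $y_0$ and maps bijectively to the reduced discriminant curve $\Delta\subset\PP^2$. We denote partial derivatives by subscripts, and the involution $w\mapsto-w$ by $\iota$. Since $Y$ is smooth, the $f_{x_i}$ have no common zero on $C_0$.

On an integral curve of degree $1$, the image of $V$ has dimension $1$ or $2$. In the first case the curve is some $C_x$. In the second it maps isomorphically to a line of $\PP^2$, and we call it a \emph{line}.

Let $S_l\in|H|$ be the hyperplane section over a line $l\subset\PP^2$. It is a \emph{cone} if $a_4|_l\in\C m^4$ and $a_6|_l\in\C m^6$ for some linear form $m$. A smooth section $S$ is a del Pezzo surface of degree $1$. The lattice $H^\perp\subset\Pic S$, with the negative $(\ ,\ )$ of the intersection form, is $E_8$. The map $\ell\mapsto H-\ell$ identifies the lines of $S$ with the $240$ roots.

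\begin{lemma}\label{lem:sections}
The curve $\Delta$ contains no line, and $C_0$ is generically reduced if $a_4\ne0$. The singular hyperplane sections form a curve in $\check\PP^2$. The general member of each of its components has a single singular point, of type $A_1$ if $a_4\neq0$ and of type $A_2$ if $a_4=0$. In particular, only finitely many sections are cones.
\end{lemma}

\begin{proof}
The morphism $\gamma=(f_{x_0}:f_{x_1}:f_{x_2})\colon C_0\to\check\PP^2$ is finite, because $\gamma^*\sO(1)=\sO_{C_0}(5)$. The singular points of $S_l$ are the points of $\gamma^{-1}(l)$.

Suppose $a_4\neq0$. If $a_4$ and $a_6$ had a non-constant common factor $g$, then $Y$ would be singular along $\{g=a_6/g=z=w=0\}\neq\emptyset$. So all but finitely many singular fibers are nodal. At a node, $Y$ has a local analytic equation $w^2=z^2+g(x)$. If $a_4=0$, the equation is $w^2=z^3+g(x)$. In both cases $g$ is an equation of $\Delta$ with $dg\neq0$, and $\gamma$ is the Gauss map of $\Delta$. As $\gamma$ is finite, $\Delta$ contains no line. By biduality, a general tangent line to a component of $\Delta$ is tangent to $\Delta$ at one point only, with contact of order two.
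\end{proof}

In local computations we set $x_0=1$. A form of degree $k$ in $x_0,z$ is then written as a polynomial in $z$ of degree at most $k/2$.

\subsection{Kuznetsov component}\label{ssec:Ku}
Fix $\beta=-\frac12$ and $0<\alpha<\frac12$. For $E\in D^b(Y)$ of rank $r$ put
\[ c(E)=H^2\ch_1^\beta(E),\qquad d(E)=H\ch_2^\beta(E),\qquad n(E)=d(E)-\tfrac12\alpha^2r . \]
Then $c\in\frac r2+\Z$ and $d\in\frac r8+\Z$. Tilt stability on $\Coh^\beta(Y)$ has slope $n/c$, which is $+\infty$ when $c=0$. Objects of $\Coh^\beta(Y)$ with $c=0$ have $n\ge0$. Tilting again at slope $0$ and intersecting with $\Ku(Y)$ gives the heart $\mathcal A$ of $\sigma$, whose central charge is $c+in$ \cite[Theorem 6.8]{BLMS}.

Let $\LL_{\sO}$ be the left mutation through the structure sheaf, and let $\sR=\LL_{\sO}(-\otimes\sO_Y(1))$. The following facts hold for every $Y$.
\begin{itemize}
\item[--] $\sR$ is an autoequivalence of $\Ku(Y)$ and preserves the $\widetilde{\mathrm{GL}}{}_2^+(\mathbb R)$-orbit of $\sigma$ \cite[Proposition 5.7]{PY}. The Serre functor is $\sR^{-2}[3]$ \cite[\S2.2]{PR}. On classes, $\sR$ sends $\kappa_1\mapsto\kappa_2\mapsto\kappa_3\coloneqq\kappa_2-\kappa_1\mapsto-\kappa_1$.
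\item[--] Stability and semistability are open in families. The stable objects of class $v$ and fixed phase form a separated algebraic space $M_\sigma(v)$ of finite type. Relative Quot spaces for the heart satisfy the valuative criterion of properness. See \cite{BLMNPS}, in particular \S11 for Quot spaces.
\end{itemize}
In particular $M_\sigma(v)\simeq M_\sigma(\sR_*v)$.

\subsection{Two local criteria}

\begin{lemma}\label{lem:glue}
Let $I,J$ be ideals of a ring $R$ with $IJ=0$. If $J$ has generators which form a regular sequence in $R/I$, then $I\cap J=0$.
\end{lemma}

\begin{proof}
Suppose $\sum r_ig_i\in I$, where the $g_i$ are these generators. Modulo $I$, the vector $(r_i)$ is a combination of Koszul relations. Hence $\sum r_ig_i\in IJ$.
\end{proof}

\begin{lemma}\label{lem:open}
Let $X$ be a smooth variety of dimension $k$, and $X\to M$ an injective morphism. Near a point whose image has tangent space of dimension at most $k$, the morphism is an open immersion.
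\end{lemma}

\begin{proof}
The target is smooth of dimension $k$ there, and an injective holomorphic map between manifolds of equal dimension is a local isomorphism.
\end{proof}

\section{Lines on a Veronese double cone}\label{sec:lines}

\subsection{The boundary of the Fano surface}
A stable map $\nu$ of genus $0$ and degree $1$ has source $\PP^1$ and is birational onto its image. So $F$ is a projective scheme, whose points are the lines and the normalizations of the singular $C_x$. Such a map is given by binary forms $x_0,x_1,x_2,z,w$ of degrees $1,1,1,2,3$, without common zero, satisfying $w^2=f$. These are $7$ equations in $13$ unknowns, taken modulo a free action of $\mathrm{GL}_2$. Hence every component of $F$ has dimension at least $2$.

Let $\mathcal U$ be the rank $2$ bundle on $F$ with fibers $H^0(\nu^*\sO_Y(1))$. Let $\partial F$ be the zero scheme of $\wedge^2V\otimes\sO_F\to\det\mathcal U$. Its complement is the scheme of lines.

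Consider the open set of $F$ where $x_0$ pulls back to a non-zero form, at whose zero neither $z$ nor $w$ vanishes. On this set there is a unique linear form $t$ such that
\begin{equation}\label{eq:chart}
x_i=\xi_i+\beta_it\quad(i=1,2),\qquad t^2=\rho(z),\qquad w=\tau(z)+ut,\qquad u\coloneqq z-\zeta .
\end{equation}
Here $\xi_i,\beta_i,\zeta$ are scalars, and $\rho,\tau$ have degree at most $1$, the leading coefficient of $\rho$ being invertible. To find $t$, complete the square in $z$, and then rescale to make the coefficient of $t$ in $w$ monic. Write $f(\xi+\beta t,z)\equiv f_0+f_1t$ modulo $t^2-\rho$. The equations of $F$ become
\begin{equation}\label{eq:F}
\tau^2+\rho u^2=f_0,\qquad 2\tau u=f_1 .
\end{equation}

\begin{lemma}\label{lem:boundary}
$\partial F$ is isomorphic to $C_0$ and is locally defined by one equation. Near a point $p\in C_0$ with $x_0(p)\neq0$ and $f_{x_2}(p)\neq0$, we have $\beta_2=\eta\beta_1$, where $\eta\equiv-f_{x_1}/f_{x_2}$ modulo $\beta_1$.
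\end{lemma}

\begin{proof}
As the coordinates vary, the charts \eqref{eq:chart} cover $\partial F$. In a chart, $\partial F=\{\beta_1=\beta_2=0\}$. There \eqref{eq:F} reads $\tau=0$ and $\rho u^2=f(\xi,z)$. These equations determine $\rho$, and say exactly that $(\xi,\zeta,0)\in C_0$. This point is the scheme-theoretic support of the cokernel of $\sO_Y\to\nu_*\sO_{\PP^1}$, so the local isomorphisms glue.

Setting $z=\zeta$ in the second equation of \eqref{eq:F} gives $\beta_1g_1+\beta_2g_2=0$, where $g_i\equiv f_{x_i}(\xi,\zeta)$ modulo $(\beta_1,\beta_2)$. One of $g_1,g_2$ is a unit, since $Y$ is smooth.
\end{proof}

\subsection{Irreducibility}
Let $\pi\colon F\setminus C_0\to\check\PP^2$ send a line to the hyperplane section containing it. Let $U\subset\check\PP^2$ be the locus of smooth sections, and put $F^\circ=\pi^{-1}(U)$. Then $F^\circ\to U$ is the \'etale covering of degree $240$ whose fibers are the sets of roots.

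\begin{lemma}\label{lem:monodromy}
$F^\circ$ is connected.
\end{lemma}

\begin{proof}
Take a general pencil of hyperplane sections, and blow up its smooth base curve to obtain $\widehat Y\to\PP^1$. Let $S,S'$ be two smooth fibers. By Lemma \ref{lem:sections}, each singular fiber has one critical point. It determines a vanishing lattice $L\subset E_8\subset H_2(S,\Z)$ of type $A_1$ or $A_2$, and the local monodromy is a Coxeter element of the Weyl group of $L$. Let $\Gamma$ be the monodromy group, and $\mathcal L$ the set of $\Gamma$-translates of these lattices.

We first show that the members of $\mathcal L$ generate $E_8$. The link of $\{w^2=f\}\subset\C^5$ is $2$-connected \cite[Theorem 5.2]{Mil}, and it is a circle bundle over $Y$. Hence $H_2(Y,\Z)=\Z$ and $H_2(\widehat Y,\Z)=\Z^2$. The space $\widehat Y\setminus S'$ is obtained from $S$, up to homotopy, by attaching $3$-cells along the vanishing cycles. So its second homology is $H_2(S,\Z)/\sum L$. Since $H_1(S',\Z)=0$, the Gysin sequence embeds this group in the kernel of the intersection with $S'$ on $H_2(\widehat Y,\Z)$, which is $\Z$. Thus $\sum L$ is primitive of rank at least $8$, and equals $E_8$.

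Next we claim:
\begin{equation}\label{eq:refl}
\text{if $L\in\mathcal L$ and $\delta\in L$, $\epsilon\notin L$ are roots, then $s_\delta(\epsilon)\in\Gamma\epsilon$.}
\end{equation}
This is clear in type $A_1$. In type $A_2$, choose roots $\delta',\delta''\in L$ with $\delta+\delta'+\delta''=0$. Their products with $\epsilon$ lie in $\{0,\pm1\}$ and sum to zero, so one of them vanishes. We may assume $(\delta',\epsilon)=0$, since there is nothing to prove if $(\delta,\epsilon)=0$. Then $s_\delta(\epsilon)=s_\delta s_{\delta'}(\epsilon)$, and $s_\delta s_{\delta'}\in\Gamma$.

By \eqref{eq:refl}, the roots of the members of $\mathcal L$ form a root subsystem. A simply laced root system consists of all vectors of square $2$ in the lattice it generates. So every root of $E_8$ lies in some member of $\mathcal L$.

Let $\epsilon,\epsilon'$ be roots with $(\epsilon,\epsilon')=1$. Applying \eqref{eq:refl} to $\delta=\epsilon-\epsilon'$ shows that they lie in one orbit, unless $L=\langle\epsilon,\epsilon'\rangle$ belongs to $\mathcal L$. In that case $a_4=0$. The automorphism $\varrho\colon z\mapsto e^{2\pi i/3}z$ then preserves every member of $\mathcal L$. It fixes no non-zero vector of $E_8$, because $S/\varrho=\PP(1,1,3)$. So $L=\langle\epsilon,\varrho\epsilon\rangle$ is the only member containing $\epsilon$, and likewise the only one containing $\epsilon'$. Choose a root $\epsilon''$ with $(\epsilon'',\epsilon)=(\epsilon'',\epsilon')=1$. It does not lie in $L$, so it is in the orbit of both $\epsilon$ and $\epsilon'$. Finally, any two roots are joined by a chain of roots with consecutive products $1$.
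\end{proof}

\begin{thm}\label{thm:F}
$F$ is an integral local complete intersection surface, and $C_0\subset F$ is a Cartier divisor.
\end{thm}

\begin{proof}
The fiber $\pi^{-1}(l)$ is the affine scheme of pairs of forms $(z,w)$ on $l$, of degrees $2$ and $3$, with $w^2=f|_l$. Since $l\not\subset\Delta$, these are points of an elliptic curve over $\C(l)$, which is constant exactly when $S_l$ is a cone. If it is not constant, its Mordell--Weil group is finitely generated, so the fiber is countable and hence finite. If it is constant, the fiber is the curve of rulings of the cone.

By Lemmas \ref{lem:sections} and \ref{lem:boundary}, $F\setminus F^\circ$ therefore has dimension at most $1$. So $F^\circ$ is dense, $F$ has the expected dimension, and $F$ is a local complete intersection. As $F^\circ$ is smooth and connected, $F$ is integral. The last statement follows from Lemma \ref{lem:boundary}.
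\end{proof}

\begin{proposition}\label{prop:sing}
The singular points of $F$ are the singular points of $C_0$, and the lines $\ell$ such that $w|_\ell$ is zero or divides $f_z|_\ell$. The surface $F$ is normal if and only if $a_4\neq0$ and no hyperplane section is a cone.
\end{proposition}

\begin{proof}
At a smooth point of the Cartier divisor $C_0$, the surface $F$ is smooth. At a singular point of $C_0$, the fiber $C_x$ is cuspidal and $da_4\wedge da_6=0$ at $x$. In suitable coordinates the map is $(s,0,0,t^2,t^3)$. The differential of the seven equations has as its image the degree $6$ part of the ideal generated by the pull-backs of the partial derivatives of $w^2-f$. This ideal is generated by $t^3$ and one quintic, so the image has dimension at most $6$. Hence $F$ is singular there.

For a line $\ell\subset\{x_2=0\}$, the normal bundle $N_\ell\simeq\sO(k)\oplus\sO(-k)$, $k\ge 0$, is the kernel of
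\[ (f_{x_2},f_z,-2w)\colon\ \sO(1)\oplus\sO(2)\oplus\sO(3)\to\sO(6). \]
The point $\ell$ is singular exactly when $k\ge2$, that is, when $H^0(N_\ell(-2))\neq0$. This is the stated condition. In that case $H^0(N_\ell)=H^0(\sO(k))$ maps to zero in $H^0(\sO(1))$, which means that $d\pi$ vanishes at $\ell$. So a curve of singular points in $F\setminus C_0$ is contracted by $\pi$, and consists of the rulings of a cone. Conversely, along a ruling we have $w\in\C m^3$ and $f_z\in\C m^4$, so rulings are singular points.

Finally, $C_0$ has finitely many singular points if $a_4\ne0$, and is everywhere non-reduced if $a_4=0$. We conclude by Serre's criterion.
\end{proof}

\begin{remark}
Both exceptions occur on $w^2=z^3+x_0^6+x_1^6+x_2^6$, where the section $x_1=\sqrt{-1}\,x_2$ is a cone.
\end{remark}

\section{Stable pairs and the Hilbert scheme}\label{sec:pairs}

\subsection{Stable pairs}
A pure sheaf $\sF$ with Hilbert polynomial $t+1$ is torsion free of rank $1$ on an integral curve of degree $1$. On a line $\ell$ it is $\sO_\ell$. On $C_x$ we have $\chi(\sF(-2))=-1$, so duality gives an embedding $\sF(-2)\subset\sO_{C_x}$ of colength $1$, unique up to a scalar. Thus $\sF$ is one of the sheaves
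\[ j(x,p)\coloneqq I_{\iota(p)/C_x}(2),\qquad(x,p)\in\widetilde Y . \]
In all cases $h^0(\sF)=1$ and $h^1(\sF)=0$. Hence $P\coloneqq P(\kappa_1)$ is the moduli space of these sheaves. The section of $j(x,p)$ has cokernel $\sO_p$. Moreover $H^*(\sF(-1))=0$ unless $\sF\in j(D)$.

We obtain injective morphisms $j\colon\widetilde Y\to P$ and $F\to P$, the second being $\nu\mapsto\nu_*\sO_{\PP^1}$.

\begin{thm}\label{thm:pairs}
These morphisms are closed embeddings, and $P=\widetilde Y\cup_{C_0}F$.
\end{thm}

\begin{proof}
The open subscheme of $P$ where the section is surjective is $F\setminus C_0$. If $p\notin C_0$, then $\sF=j(x,p)$ is a line bundle on $C_x$, whose normal bundle is $\sO_{C_x}(1)^{\oplus2}$. So $\dim\Ext^1(\sF,\sF)\le1+2$, and $j$ is an open immersion there by Lemma \ref{lem:open}. It remains to compute the complete local ring at $\sF=j(x,p)$ for $p\in C_0$. We may assume $x_0(p)\neq0$.

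The module $\bigoplus_{k\ge0}H^0(\sF(k))$ is the shifted homogeneous ideal of $p$ in $C_x$. It is free over $\C[x_0,z]$ on $e_0=z-z(p)$ and $e_1=w$, of degrees $0$ and $1$. Since $H^1(\sF(k))=0$ for $k\ge0$, a deformation of $\sF$ over a local Artin algebra $\Lambda$ is the same as a flat graded deformation of this module. This is a triple of commuting homogeneous $2\times2$ matrices $X_1,X_2,W$ over $\Lambda[x_0,z]$ with $W^2=f(X_1,X_2,z)$, up to change of basis.

The coefficient of $ze_1$ in $We_0$ is a unit. So, given $e_0$, there is a unique choice of $e_1$ for which
\[ W=\tau+\begin{pmatrix}-\omega&\rho u+\theta\\ u&\omega\end{pmatrix},\qquad
X_i=\xi_i+\begin{pmatrix}\epsilon_i&\gamma_i\\ \beta_i&-\epsilon_i\end{pmatrix},\qquad u=z-\zeta . \]
Here $\tau,\rho,\gamma_i\in\Lambda[z]$ have degree at most $1$, and $\zeta,\omega,\theta,\xi_i,\beta_i,\epsilon_i\in\Lambda$. The relation $[X_i,W]=0$ is equivalent to
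\[ \epsilon_i=0,\qquad\gamma_i=\beta_i\rho,\qquad\beta_i\omega=\beta_i\theta=0 . \]
Then $X_i=\xi_i+\beta_iT$ with $T=\left(\begin{smallmatrix}0&\rho\\1&0\end{smallmatrix}\right)$. So the $X_i$ commute, and $f(X_1,X_2,z)=f_0+f_1T$ with $f_0,f_1$ as in \eqref{eq:F}. The scalar part and the lower left entry of the equation $W^2=f$ give
\begin{equation}\label{eq:P}
\tau^2+\omega^2+\theta u+\rho u^2=f_0,\qquad2\tau u=f_1 .
\end{equation}
The coefficients of $\tau$ then lie in $(\beta_1,\beta_2)$. Hence $\tau\omega=\tau\theta=0$, and the other entries impose nothing new.

The complete local ring of $P$ is therefore defined by \eqref{eq:P} and $IJ=0$, where $I=(\beta_1,\beta_2)$ and $J=(\omega,\theta)$. Modulo $J$ we recover \eqref{eq:F}, with $T$ acting as $t$. This is $F$ with its morphism to $P$. Modulo $I$ we get $\tau=0$ and $f(\xi,z)=\omega^2+\theta u+\rho u^2$. This says that $(\xi,\zeta,\omega)\in Y$ and $\theta=f_z(\xi,\zeta)$, and it determines $\rho$. The module is then the ideal with basis $u,\,w+\omega$, so this is $\widetilde Y$ with the morphism $j$.

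Both morphisms are thus unramified, proper and injective, so they are closed embeddings. On $\widetilde Y$ the generators of $J$ are the regular sequence $w,f_z$ defining $C_0$. We conclude by Lemma \ref{lem:glue}.
\end{proof}

\subsection{The Hilbert scheme}
A subscheme $Z$ with Hilbert polynomial $t+1$ is either a line, or is defined by the kernel of a surjection $I_{C_x}\to\sO_p$. The blow-up $M_2$ is the projectivization of the ideal of $\widetilde Y\subset\PP^2\times Y$, so it parametrizes such surjections. This gives an injective morphism $M_2\to\Hilb(Y,t+1)$. Note that $M_2$ is smooth of dimension $5$.

\begin{thm}\label{thm:hilb}
$\Hilb(Y,t+1)=M_2\cup_{C_0}F$. The points of $C_0$ correspond to singular curves $C_x$ with an embedded point at the singularity $p$, contained in the hyperplane section that is singular at $p$.
\end{thm}

\begin{proof}
Lines form the open subscheme $F\setminus C_0$. So let $Z$ be given by $I_{C_x}\to\sO_p$.

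\emph{Step 1: $p$ is not a singular point of $C_x$.} If $p\notin C_x$, the tangent space $\Hom(I_Z,\sO_Z)$ has dimension $2+3$. Otherwise there are local coordinates with $I_{C_x}=(y,y')$ and $I_Z=(y^2,yu,y')$, so $\dim\Hom(I_Z,\sO_p)=3$. For $\varphi\colon I_Z\to\sO_Z$ we have $u\varphi(y^2)=y\varphi(yu)$. Since $y\notin u\sO_Z$, the element $\varphi(yu)$ is not a unit. Hence the induced map $I_Z\to\sO_{C_x}$ extends to $I_{C_x}$. As $\dim\Hom(I_{C_x},\sO_{C_x})=2$, the tangent space has dimension at most $5$. By Lemma \ref{lem:open}, the Hilbert scheme coincides with $M_2$ near $Z$.

\emph{Step 2: equations at a singular point.} Now let $p$ be the singular point of $C_x$. Choose coordinates with $x=(1:0:0)$, $x_2\in I_Z$ and $x_1\notin I_Z$. Let $R$ be the complete local ring of the Hilbert scheme at $Z$, and $Z_\Lambda$ a deformation over a local Artin algebra $\Lambda$. We have $H^1(\sO_Z(k))=0$ for $k\ge1$. So the algebra $A=\Lambda\oplus\bigoplus_{k\ge1}H^0(\sO_{Z_\Lambda}(k))$ is free over $\Lambda$ on the monomials $x_0^iz^k$, $x_0^iz^kw$ and $x_0^ix_1$.

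Expand $x_1z$ and then $x_1w$ in this basis. We find unique $\xi_1,\zeta,\omega\in\Lambda$ such that $y=x_1-\xi_1$, $u=z-\zeta$ and $v=w-\omega$ satisfy
\[ yu=bv+a,\qquad yv=dv+q,\qquad y^2=ey+c,\qquad v^2=h+(k_0+k_1u)v+my . \]
Here $q,c$ and $h=h_0+h_1u+\rho u^2$ lie in $\Lambda[z]$, and $a,b,d,e,m,k_i,h_i\in\Lambda$. Also $x_2=\xi_2+\eta y$. These coefficients come from elements of $R$. Compare coefficients in three associativity relations:
\begin{align*}
(y^2)u=y(yu)&:\qquad a=0,\quad b(e-d)=0,\quad cu=bq;\\
(yu)v=(yv)u&:\qquad bm=bk_0=0,\quad d=bk_1,\quad q=b(h_1+\rho u);\\
(y^2)v=y(yv)&:\qquad q(\zeta)=0,\quad\text{that is, } bh_1=0 .
\end{align*}
Therefore $bJ=0$ in $R$, where $J=(e-bk_1,\,k_0,\,h_1,\,m)$.

\emph{Step 3: the locus $b=0$ is $M_2$.} If $b=0$, then $yu=yv=0$ and $y^2=ey$. So $\Lambda[x_0]y$ is an ideal of $A$, and the quotient is the coordinate ring of the fiber $C_\xi$ over $\xi=(\xi_1,\xi_2)$. The ideal is a line bundle on the $\Lambda$-point $(\xi_1+e,\xi_2+\eta e,\zeta,\omega)$ of $Y$. Thus $Z_\Lambda$ comes from $M_2$. Conversely, a $\Lambda$-point of $M_2$ gives a table of this form, from which its coordinates can be read off. So $R/(b)$ is the complete local ring of $M_2$, and $e$ is an equation of the exceptional divisor.

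On $M_2$, expanding $v^2=f(\xi_1+y,\xi_2+\eta y,z)-2\omega v-\omega^2$ gives
\[ k_0=-2\omega,\qquad h_1=f_z(\xi,\zeta),\qquad m\equiv f_{x_1}+\eta f_{x_2}\pmod e . \]
If $f_{x_1}(p)\neq0$, then $m$ is a unit, so $b=0$ and the Hilbert scheme is $M_2$ near $Z$. Suppose $f_{x_1}(p)=0$, which means that the section $x_2=0$ is singular at $p$. Then $f_{x_2}(p)\neq0$, and $J$ cuts out in $M_2$ a copy of $C_0$, given by $e=0$ and $\eta=-f_{x_1}/f_{x_2}$. This has codimension $4$, so $(b)\cap J=0$ by Lemma \ref{lem:glue}.

\emph{Step 4: the locus $J=0$ is $F$.} Take $\Lambda=\sO_{F,p}$ in \eqref{eq:chart}, and put $y=\beta_1t$. By Lemma \ref{lem:boundary}, the coordinates of $Y$ generate the same subalgebra of $\Lambda[x_0,t]$ as $x_0,z,w,y$. We have
\[ yu=\beta_1(w-\tau),\qquad yw=\tau y+\beta_1\rho u,\qquad y^2=\beta_1^2\rho,\qquad w^2=2\tau w+\rho u^2-\tau^2 . \]
So this subalgebra is spanned by the monomials of Step 2. They are independent, because $\beta_1$ is a non-zero divisor by Theorem \ref{thm:F}. Hence the scheme-theoretic image of the universal map is flat over $F$, and it defines a morphism $F\to\Hilb(Y,t+1)$.

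The first formula shows that $b$ pulls back to $\beta_1$. Since $bJ=0$, we get a homomorphism $R/J\to\widehat\sO_{F,p}$. Modulo $\beta_1$ we have $\tau=0$, so $y$ is annihilated by $y,u,w$, and $\eta=-f_{x_1}/f_{x_2}$. Thus $\partial F$ maps isomorphically to the copy of $C_0$ found in Step 3. In other words, our homomorphism is an isomorphism modulo $b$. It is then surjective. Its kernel $K$ satisfies $K=bK$, because $\beta_1$ is a non-zero divisor, so $K=0$.

The morphisms from $M_2$ and $F$ are therefore proper, injective and unramified, and the theorem follows.
\end{proof}

\section{Moduli spaces of objects of \texorpdfstring{$\Ku(Y)$}{Ku(Y)}: the smallest classes}\label{sec:min}

There are two families of objects of class $\kappa_2$ in $\Ku(Y)$. For a line $\ell$ contained in the hyperplane section $S$, put $J_\ell\coloneqq\sR(I_\ell)=I_{\ell/S}(1)$. For $p\in Y$, let $E_p$ be the non-split extension
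\[ \sO_Y(-1)[1]\to E_p\to I_p . \]
Its class generates $\Ext^2(I_p,\sO_Y(-1))\simeq\Ext^3(\sO_p,\sO_Y(-1))=\C$. Therefore the connecting map $\Ext^1(\sO_p,I_p)\to\Ext^3(\sO_p,\sO_Y(-1))$ is an isomorphism. It follows that
\begin{equation}\label{eq:depth}
\Ext^1(\sO_q,E_p)=0\quad\text{for all }q\in Y,\qquad\dim\Ext^2(\sO_p,E_p)=3 .
\end{equation}
Also $\Ext^1(\sO_q,J_\ell)=0$ for all $q$, since $J_\ell$ has depth $2$ along its support.

\begin{proposition}\label{prop:class}
Up to even shifts, the $\sigma$-stable objects of class $\kappa_2$ are exactly the $E_p$ and the $J_\ell$.
\end{proposition}

\begin{proof}
The class $\kappa_2$ is primitive and has $c=1$, $n=0$. So we must find the objects $E$ of class $\kappa_2$ with $E[1]\in\mathcal A$. Such an object fits in a triangle $G[1]\to E[1]\to T$, where $G$ is tilt semistable of slope $0$ and $T$ is a sheaf of finite length. Since $H^*(E)=0$,
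\[ H^0(T)\simeq H^2(G)\simeq\Hom(G,\sO_Y(-2)[1])^* . \]
This vanishes, because $\sO_Y(-2)[1]$ is tilt stable of negative slope. So the condition is that $E$ lies in $\Coh^\beta(Y)$ and has no non-zero subobject with $c=0$ or with $n>0$.

We will use the following consequence of Bogomolov's inequality. A slope semistable sheaf of rank $r>0$ with $c=\pm\frac12$ and $d>0$ has $d\le\frac1{8r}$. Hence $r=1$ and $d=\frac18$, and the sheaf is $I_W$ or $I_W(-1)$ with $W$ finite.

Let $E$ satisfy the condition, and suppose first that $E$ is a sheaf. It is then pure, of rank $1$ on a hyperplane section $S$. We have $\chi(E(-2))=1$ and $H^0(E(-2))=0$, so duality on $S$ gives an embedding $E(-1)\subset\sO_S$. It defines a subscheme $Z$ with Hilbert polynomial $t+1$. From $H^*(E(-1))=0$ we get $H^1(\sO_Z)=0$. So $Z$ is a line and $E=J_Z$.

Suppose now $K=\sH^{-1}(E)\neq0$. Both $K[1]$ and $\sH^0(E)$ have $c>0$, so both have $c=\frac12$. The same reasoning applied to the Harder--Narasimhan factors of $K$ shows that $K$ is slope semistable. Since $n(K[1])\le0$, we have $d(K)>0$, so $K=I_W(-1)$. The inclusion $H^1(K)\subset H^0(E)=0$ forces $W=\emptyset$. The torsion $T'$ of $\sH^0(E)$ has dimension at most $1$, and its preimage in $E$ has $n=\deg T'-\frac18+\frac12\alpha^2\le0$. So $T'$ has finite length, and $T'=0$ because $H^0(\sH^0(E))=H^0(E)=0$. By its Chern character, $\sH^0(E)=I_p$. The extension does not split, since $I_p\notin\Ku(Y)$. Thus $E=E_p$.

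Conversely, let $E$ be $E_p$ or $J_\ell$. An object of $\Coh^\beta(Y)$ with $c=0$ is built from sheaves of dimension at most $1$ and shifts of semistable sheaves of slope $-\frac12$. None of these maps non-trivially to $E$. Suppose $G\subset E$ has $n(G)>0$. Then $c(E/G)\neq0$, so $c(G)=\frac12$ and $G$ has odd rank.

If the rank is negative, then $E=E_p$ and $\sH^0(G)$ is torsion. So $G\subset\sO_Y(-1)[1]$, and $n(G)\le n(\sO_Y(-1)[1])<0$, a contradiction. If the rank is positive, then $G$ is a slope semistable torsion-free sheaf, because $c(G)=\frac12$ and $G$ has no subobject with $c=0$. So $G=I_W$. But $\Hom(I_W,E)=0$, since $H^0(E)=0$ and $\Ext^1(\sO_W,E)=0$.
\end{proof}

\begin{thm}\label{thm:min}
If $N(v)=1$, then $M_\sigma(v)\simeq Y\cup_{C_0}F$, and this scheme is projective.
\end{thm}

\begin{proof}
The six classes form one orbit of $\sR_*$, so we may work with $M=M_\sigma(\kappa_2)$. For $\sF\in P\setminus D$, the complex $I^\bullet=[\sO_Y\to\sF]$, placed in degrees $0$ and $1$, lies in $\Ku(Y)$. If $\sF=\sO_\ell$, then $\sR I^\bullet=J_\ell$. If $\sF=j(x,p)$, there is a triangle $I_{C_x}\to I^\bullet\to\sO_p[-1]$. The Koszul resolution of $I_{C_x}$ gives $\sR(I_{C_x})=\sO_Y(-1)[1]$, and $\sR(\sO_p[-1])=I_p$. Hence $\sR I^\bullet=E_p$.

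By Proposition \ref{prop:class} we obtain a bijective morphism $P\setminus D\to M\setminus\{E_{y_0}\}$. By \cite[Theorem 2.7]{PT}, every infinitesimal deformation of $I^\bullet$ with trivial determinant comes from a unique deformation of the pair. The determinant condition is automatic, as $H^1(\sO_Y)=0$. So the morphism is an isomorphism.

The objects $E_p$ form a family over $Y$, which defines an injective morphism $Y\to M$. It agrees with the previous one on $Y\setminus\{y_0\}$. Let $p=y_0$ and $E=E_p$. Since $H^*(E)=0$, we have $\Ext^k(I_p,E)=\Ext^{k+1}(\sO_p,E)$. The defining triangle of $E$ then gives an exact sequence
\[ \Ext^2(\sO_p,E)\to\Ext^1(E,E)\to H^0(E(1))\to\Ext^3(\sO_p,E). \]
Here $H^0(E(1))=H^0(I_p(1))=V$, and the last map is composition with a generator of $\Ext^3(\sO_p,\sO_Y(-1))$. Following it by the map to $\Ext^3(\sO_p,I_p)\simeq I_p/I_p^2$ sends a linear form to its differential at $y_0$. This is injective. So $\dim\Ext^1(E,E)\le3$ by \eqref{eq:depth}, and $Y\to M$ is an open immersion near $y_0$ by Lemma \ref{lem:open}. Theorem \ref{thm:pairs} now gives $M=Y\cup_{C_0}F$.

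For projectivity, put $L=\det\mathcal U$. As $C_0$ is a Cartier divisor, $\pi$ extends to $F$ and $L=\pi^*\sO(1)\otimes\sO_F(C_0)$. On $C_0$, the image of $V$ in $\mathcal U$ is $\sO_{C_0}(1)$. The quotient is the fiber of $\sO_Y(1)$ at $y_0$, so it is trivial. Thus $L|_{C_0}=\sO_{C_0}(1)$, and $L$ glues with $\sO_Y(1)$ to a line bundle on $M$. The fibers of $\pi$ on $F\setminus C_0$ are affine, so $L$ is positive on every curve of $F$. Also $L^2\ge L\cdot C_0>0$. Hence $L$ is ample, and so is the glued bundle.
\end{proof}

\section{Moduli spaces of objects of \texorpdfstring{$\Ku(Y)$}{Ku(Y)}: arbitrary classes}\label{sec:all}

Move $\sigma$ in its orbit so that its central charge takes the values $1$ and $e^{i\pi/3}$ on $\kappa_1$ and $\kappa_2$. Then $\sR$ raises all phases by $\frac13+2k$ for some integer $k$. We have $k\ge0$ because $\Hom(I_\ell,J_\ell)\ne0$. We have $k\le0$ because the Serre functor $\sR^{-2}[3]$ cannot lower phases. So $\sR$ raises phases by $\frac13$, and the Serre functor raises them by $\frac73$. In particular, $\Ext^{k}$ vanishes for $k\ge3$ between stable objects of the same phase.

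After a rotation, every class has the form $v=a\kappa_2+b\kappa_3$ with $a,b\ge0$. We only consider classes of this form. We call $a+b$ the \emph{size} of $v$, and put $\langle v,v'\rangle=ab'-a'b$. Again $N(v)=a^2+ab+b^2$.

A primitive class of size greater than $1$ has a unique \emph{Farey decomposition} $v=v_1+v_2$ with $\langle v_1,v_2\rangle=1$. Any primitive $v'$ of no greater size with $|\langle v,v'\rangle|\le1$ is one of $v,v_1,v_2$.

\subsection{Bundles on hyperplane sections}
Fix a smooth hyperplane section $i\colon S\to Y$. For $G,G'\in D^b(S)$ with no cohomology, put
\[ \Psi G=\LL_{\sO_Y}(i_*G(1))\in\Ku(Y),\qquad \sR_SG=\LL_{\sO_S}(G(1)),\qquad Q^k(G,G')=\Ext^k(G,\sR_SG'). \]
Every $m\in H^0(\sO_S(1))\simeq\C^2$ defines a natural map $m\colon G\to G(1)\to\sR_SG$.

\begin{lemma}\label{lem:triangle}
There are exact triangles $G\to i^*\Psi G[-1]\to\sR_SG[-1]$ and
\[ \RHom(G,G')\xrightarrow{\Psi}\RHom(\Psi G,\Psi G')\to\RHom(G,\sR_SG')[-1]. \]
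\end{lemma}

\begin{proof}
For $E\in\Ku(Y)$, Grothendieck duality gives $\RHom(\Psi G,E)=\RHom(G,i^*E[-1])$. The complex $i^*\Psi G$ has no cohomology, and it differs from $i^*i_*G(1)$ by shifts of $\sO_S$. So it equals $\LL_{\sO_S}(i^*i_*G(1))$. Applying $\LL_{\sO_S}$ to the triangle $G\to i^*i_*G(1)[-1]\to G(1)[-1]$ gives the first claim, and adjunction gives the second.
\end{proof}

For $\delta\in E_8$, a sheaf on $S$ has \emph{type} $(v,\delta)$ if it has rank $a+b$, $c_1=\delta-aH$ and $\chi=0$. When $\delta=H-\ell$ is a root, the line bundles $A_\delta=\sO_S(\delta-H)$ and $B_\delta=\sO_S(\delta)$ have types $(\kappa_2,\delta)$ and $(\kappa_3,\delta)$. They satisfy
\[ \Psi A_\delta=J_\ell,\qquad\Psi B_\delta=\sR J_\ell,\qquad\sR_SA_\delta=B_\delta,\qquad\sR_SB_\delta=\sO_{\ell'}(-1), \]
where $\ell'$ is the line of class $H+\delta$. Their classes span all types. So if $G$ and $G'$ have no cohomology and types $(v,\delta)$ and $(v',\delta')$, then $[\Psi G]=v$, and Riemann--Roch on these generators gives
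\begin{equation}\label{eq:chi}
\chi(G,G')=(\delta,\delta')-aa'-bb'-ba',\qquad\chi(G,\sR_SG')=(\delta,\delta')+\langle v,v'\rangle .
\end{equation}

Let $v$ be primitive, and let $\sM(v,\delta)$ be the moduli space of sheaves of type $(v,\delta)$ that are slope stable for $H$. Rank and degree are coprime, so this space is projective. If non-empty, it is smooth of dimension $N(v)+1-(\delta,\delta)$, and it is connected \cite[Corollary 10]{Mar}. We call $G\in\sM(v,\delta)$ \emph{good} if:
\begin{itemize}
\item[--] $G$ is locally free and $H^*(G)=0$;
\item[--] $G(1)$ has no higher cohomology, and $H^0(G(1))\otimes\sO_S\to G(1)$ is injective;
\item[--] $\Psi G$ is $\sigma$-stable, with phase between those of $J_\ell$ and $\sR J_\ell$, inclusive.
\end{itemize}
These are open conditions. If $G$ is good, then $\sR_SG$ is a quotient sheaf of $G(1)$ of rank $a$. If $G'$ is also good, then $\Ext^2(G,G'(1))=0$ by Serre duality and stability. So $Q^k(G,G')=0$ for $k\neq0,1$, and $\Psi$ is injective on $\Ext^1(G,G')$.

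\begin{lemma}\label{lem:good}
Let $v=v_1+v_2$ be a Farey decomposition, and $\delta_1,\delta_2$ roots with $(\delta_1,\delta_2)\le0$. Let $G_k\in\sM(v_k,\delta_k)$ be good. Then there are non-split extensions $0\to G_1\to G\to G_2\to0$, and each of them is a good member of $\sM(v,\delta_1+\delta_2)$. Consequently, $\sM(v,\delta)$ has good members for all primitive $v$ and all roots $\delta$.
\end{lemma}

\begin{proof}
We have $\chi(G_2,G_1)<0$ by \eqref{eq:chi}, so non-split extensions exist. The first two conditions pass to extensions. The object $\Psi G$ is a non-split extension of $\Psi G_2$ by $\Psi G_1$, and we check its stability as in \cite[\S2.2]{LLPZ}.

Suppose it is unstable, with first Harder--Narasimhan factor $K$. The classes of $K$ and $\Psi G/K$ are non-negative combinations of the basis $v_1,v_2$, so $[K]=v_2$. Then $K$ is stable and maps isomorphically to $\Psi G_2$, which splits the extension. The same argument, with rank and degree in place of the class, proves that $G$ is slope stable. Here the maximal destabilizing subsheaf is reflexive, so a map to $G_2$ that is an isomorphism in codimension one is an isomorphism.

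The last claim follows by induction from $A_\delta$ and $B_\delta$, since every root is a sum of two roots with product $-1$.
\end{proof}

We will choose such decompositions of roots with the help of the following fact.
\begin{equation}\label{eq:roots}
\parbox{0.85\textwidth}{If $\delta,\delta'$ are roots and $(\delta,\delta')=k_1+k_2$ with $k_1,k_2\in\{0,\pm1\}$, then $\delta=\delta_1+\delta_2$ for roots with $(\delta_1,\delta')=k_1$ and $(\delta_2,\delta')=k_2$.}
\end{equation}
Indeed, every pair $(k_1,k_2)$ occurs inside $A_4\subset E_8$, and $W(E_8)$ acts transitively on ordered pairs of roots with a given product.

\begin{lemma}\label{lem:BN}
Let $v,v'$ be primitive with $|\langle v,v'\rangle|\le1$, and let $\delta,\delta'$ be roots. For general $G\in\sM(v,\delta)$ and $G'\in\sM(v',\delta')$, one of $Q^0(G,G')$ and $Q^1(G,G')$ vanishes.
\end{lemma}

\begin{proof}
We use induction on the sum of the sizes. Suppose both are $1$. If $G'=B_{\delta'}$, the groups are the cohomology of a line bundle on $\PP^1$. If $G'=A_{\delta'}$, they are the cohomology of a line bundle of degree $0$ or $1$ on $S$. If this bundle has a section, it is $\sO_S$, $\sO_S(1)$ or $\sO_S(\ell)$ for a line $\ell$, and its $H^1$ vanishes.

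Now suppose that $v$ has size greater than $1$ and at least that of $v'$; the other case is symmetric. Let $v=v_1+v_2$ be the Farey decomposition. Then $v'\in\{v,v_1,v_2\}$, so the numbers $n_i=\langle v_i,v'\rangle$ lie in $\{0,\pm1\}$. Choose $k_i\in\{0,\pm1\}$ with sum $(\delta,\delta')$ such that $n_1+k_1$ and $n_2+k_2$ are both $\ge0$ or both $\le0$. Take $\delta_1,\delta_2$ as in \eqref{eq:roots}.

By induction and \eqref{eq:chi}, for general $G_i\in\sM(v_i,\delta_i)$ and general $G'$ there is one $k\in\{0,1\}$ with $Q^k(G_1,G')=Q^k(G_2,G')=0$. So $Q^k(G,G')=0$ for an extension $G$ as in Lemma \ref{lem:good}. We conclude by semicontinuity.
\end{proof}

\begin{lemma}\label{lem:pencil}
Let $\langle v_1,v_2\rangle=1$, and let $\delta_1,\delta_2$ be roots with $k=(\delta_1,\delta_2)\le0$. For general $G_i\in\sM(v_i,\delta_i)$ and general $e\in\Ext^1(G_2,G_1)$, the map
\[ H^0(\sO_S(1))\to Q^1(G_2,G_1)\simeq\C^{1-k},\qquad m\mapsto m\circ e, \]
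has rank $\min(2,1-k)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:BN}, $Q^0(G_2,G_1)=0$ for a general pair. Over the good pairs with this vanishing, $\Ext^1(G_2,G_1)$ and $Q^1(G_2,G_1)$ form vector bundles. So it suffices to give one example, and we use induction on the sizes.

If the sizes are equal, then $G_1=A_{\delta_1}$ and $G_2=B_{\delta_2}$. Put $L=\sO_S(\delta_1-\delta_2)$. We are considering the multiplication maps $m\colon H^1(L(-1))\to H^1(L)$, between spaces of dimension $1-k$. For $m\neq0$ the kernel is $H^0(L|_{C_x})$, where $C_x=\{m=0\}$. It has dimension at most $1$. It is non-zero only if $C_x$ passes through a common point of the distinct lines $H-\delta_1$ and $H-\delta_2$, which happens for finitely many $x$. The claim follows.

Suppose $v_2$ has the greater size. Its Farey decomposition is then $v_2=v_1+v_3$. By \eqref{eq:roots}, write $\delta_2=\delta_1'+\delta_3$ with $(\delta_3,\delta_1)=\max(k,-1)$ and $(\delta_1',\delta_1)\le0$. Let $G_2$ be a non-split extension of a general $G_3\in\sM(v_3,\delta_3)$ by a general $G_1'\in\sM(v_1,\delta_1')$. Lemma \ref{lem:BN} gives $Q^0(G_1',G_1)=Q^0(G_3,G_1)=0$. Hence $Q^0(G_2,G_1)=0$, and $Q^1(G_3,G_1)\to Q^1(G_2,G_1)$ is injective. So we may take for $e$ the pull-back of a general class in $\Ext^1(G_3,G_1)$.

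If $v_1$ has the greater size, write $v_1=v_0+v_2$ and argue in the same way, pushing forward a general class in $\Ext^1(G_2,G_0)$.
\end{proof}

\begin{proposition}\label{prop:self}
Let $v$ be primitive. Let $\delta$ be a root or, if $N(v)>1$, zero or a sum of two orthogonal roots. Let $G\in\sM(v,\delta)$ be general. If $(\delta,\delta)\le2$, then $H^0(\sO_S(1))\to Q^0(G,G)$ is an isomorphism. If $(\delta,\delta)\ge2$, then $Q^1(G,G)=0$.
\end{proposition}

\begin{proof}
By \eqref{eq:chi} we have $\dim Q^0(G,G)-\dim Q^1(G,G)=(\delta,\delta)$. So for a root the first claim implies the second. For $A_\delta$ the first claim is clear. For $B_\delta$ it is the isomorphism $H^0(\sO_S(1))\simeq H^0(\sO_{\ell'}(1))$.

In general we use induction on the size. By semicontinuity, we may take for $G$ a general extension $e$ as in Lemma \ref{lem:good}, with $\delta=\delta_1+\delta_2$. Put $k=(\delta_1,\delta_2)\in\{-2,-1,0\}$. By induction, $Q^0(G_i,G_i)=H^0(\sO_S(1))$ and $Q^1(G_i,G_i)=0$. Since $Q^0(G_2,G_1)=0$, there is an exact sequence
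\[ 0\to Q^0(G,G_1)\to H^0(\sO_S(1))\to Q^1(G_2,G_1)\to Q^1(G,G_1)\to0, \]
whose middle map is, up to sign, that of Lemma \ref{lem:pencil}.

If $k\le-1$, we get $Q^0(G,G_1)=0$. Also $Q^0(G_1,G_2)=0$ by Lemma \ref{lem:BN}, so $Q^0(G,G_2)=Q^0(G_2,G_2)$. Hence $Q^0(G,G)$ injects in $Q^0(G_2,G_2)=H^0(\sO_S(1))$, compatibly with the natural maps $m$. This proves the first claim.

If $k=0$, we get $Q^1(G,G_1)=0$. Also $Q^1(G_1,G_2)=0$ by Lemma \ref{lem:BN}, so $Q^1(G,G_2)=0$. Hence $Q^1(G,G)=0$.
\end{proof}

\subsection{Primitive classes}
Let $W_0\to U$ be the relative moduli space with fibers $\sM(v,0)$. Let $W_1\to F^\circ$ be the one with fibers $\sM(v,H-\ell)$. Both morphisms are smooth and projective with connected fibers. By Lemma \ref{lem:monodromy}, $W_0$ and $W_1$ are irreducible.

\begin{thm}\label{thm:prim}
Let $v$ be primitive with $N=N(v)>1$. Then $M_\sigma(v)$ has generically smooth components birational to $W_0$ and $W_1$, of dimensions $N+3$ and $N+1$. It has a third generically smooth component, of dimension $N+1$.
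\end{thm}

\begin{proof}
Let $G$ be good and $E=\Psi G$. Then $E$ has no cohomology sheaves in positive degrees, and $\sH^0(E)=i_*\sR_SG$ has support $S$, because $a>0$. By Lemma \ref{lem:triangle}, $G=\sH^{-1}(i^*E)$. So $\Psi$ defines injective morphisms to $M_\sigma(v)$ from the good loci of $W_0$ and $W_1$. These have dimensions $N+3$ and $N+1$.

Since $\Ext^2(G,G)=0$, Lemma \ref{lem:triangle} also gives
\[ \dim\Ext^1(E,E)=N+1-(\delta,\delta)+\dim Q^0(G,G),\qquad\Ext^2(E,E)=Q^1(G,G). \]
For general $G$ in $W_0$ or $W_1$, Proposition \ref{prop:self} shows that the first number is $N+3$ or $N+1$ respectively. Lemma \ref{lem:open} now gives the first two components.

Next take $G$ general with $\delta$ a sum of two orthogonal roots. By Proposition \ref{prop:self}, $\Ext^2(E,E)=0$. So $M_\sigma(v)$ is smooth of dimension $N+1$ at $E$. It remains to show that $E$ is not in the closure of the image of $W_1$.

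Otherwise there is a family $E_t$ over a smooth curve with $E_0=E$, and with $E_t=\Psi G_t$ for $t\neq0$, where $(S_t,G_t)$ is a family in $W_1$. The limit of $S_t$ lies in the support of $\sH^0(E)$, so it is $S$. As $W_1$ is proper over $U$, the sheaves $G_t$ specialize to some $G_0\in\sM(v,\delta_0)$ on $S$, with $\delta_0$ a root. We have $\Hom(G_t,E_t|_{S_t}[-1])\ne0$ for $t\neq0$. Semicontinuity and Lemma \ref{lem:triangle} give
\[ \Hom(G_0,G)=\Hom(G_0,i^*E[-1])\neq0 . \]
A non-zero map between slope stable sheaves of equal rank and degree is an isomorphism in codimension one. Hence $\delta_0=\delta$, which is impossible because $(\delta,\delta)=4$.
\end{proof}

\subsection{Non-primitive classes}

\begin{lemma}\label{lem:smoothing}
Let $E_1,\dots,E_k$ be pairwise non-isomorphic stable objects of the same phase. Consider a deformation of $\bigoplus E_i$ over a smooth curve, whose first order class has non-zero component in $\Ext^1(E_i,E_{i'})$ for all $i\neq i'$. Then its general member is stable.
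\end{lemma}

\begin{proof}
The general member is semistable. If it is not stable, it has a proper quotient of the same phase. By the valuative criterion for the Quot space, this specializes to a quotient $E_I=\bigoplus_{i\in I}E_i$ with kernel $E_{I^c}\ne0$. Since $\Hom(E_{I^c},E_I)=0$, the Quot space is unramified over the curve at this point. It also dominates the curve there, so the quotient lifts to first order. Then the component of the deformation in $\Ext^1(E_{I^c},E_I)$ vanishes, a contradiction.
\end{proof}

\begin{thm}\label{thm:nonprim}
Let $v=kv_0$, with $v_0$ primitive and $k\ge2$, and put $N=N(v)$. Then $M_\sigma(v)$ has a generically smooth component of dimension $N+1$, and a component of dimension at least $N+3$.
\end{thm}

\begin{proof}
By Theorems \ref{thm:min} and \ref{thm:prim}, $M_\sigma(v_0)$ has a point with $\Ext^2=0$. Choose distinct points $E_1,\dots,E_k$ near it. By semicontinuity, $\Ext^2(E_i,E_{i'})=0$ for all $i,i'$. Thus $\dim\Ext^1(E_i,E_{i'})=N(v_0)>0$ for $i\ne i'$, and $\bigoplus E_i$ is unobstructed. Lemma \ref{lem:smoothing} gives a stable deformation with $\Ext^2=0$. It is a smooth point on a component of dimension $N+1$.

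For the other component, fix a smooth section $S$. If $N(v_0)>1$, choose distinct good sheaves $G_1,\dots,G_k\in\sM(v_0,0)$. If $N(v_0)=1$, rotate so that $v_0=\kappa_3$, and take $G_i=I_{p_i/S}$ for points $p_i\ne y_0$ on distinct curves $C_{x_i}$. In this case $\Psi G_i=\sR E_{p_i}$ is stable, and $\sR_SG_i=I_{p_i/C_{x_i}}(1)$ is a sheaf.

In both cases $\Ext^2(G_i,G_{i'})=0$. Moreover $\Ext^1(G_i,G_{i'})$ is non-zero by \eqref{eq:chi}, and it injects in $\Ext^1(\Psi G_i,\Psi G_{i'})$. By Lemma \ref{lem:smoothing}, $\bigoplus G_i$ has a deformation $G$ for which $\Psi G$ is stable. We may assume that $\sR_SG$ is a sheaf and that $\Ext^2(G,G)=0$. By Lemma \ref{lem:triangle}, $G$ is simple. So the relative moduli space of simple sheaves over $U$ is smooth at $(S,G)$, of dimension $2+(N+1)$.

Near this point, $\Psi$ defines a morphism to $M_\sigma(v)$. The support of $\sH^0(\Psi G)$ is $S$ in the first case. In the second case it is a reduced curve of degree $k\ge2$, close to $\bigcup C_{x_i}$, which lies in no other hyperplane section. So $\Psi G$ determines $S$, and then it determines $G=\sH^{-1}(i^*\Psi G)$. The morphism is therefore injective near $(S,G)$, and its image has dimension $N+3$.
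\end{proof}

\end{document}
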